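\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\Om}{\Omega}
\newcommand{\Obar}{\overline{\Omega}}
\newcommand{\eps}{\epsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Quadrature domains and the cost of approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every bounded finitely connected plane domain without point boundary components is conformally equivalent to a quadrature domain within distance $\eps$ of it, whose order is at most a constant times the number of discs of radius $\eps$ needed to cover the given boundary. No smoothness is assumed. Order $O(\eps^{-2})$ therefore always suffices. A converse shows that the best exponent is the upper Minkowski dimension of the boundary whenever this dimension exceeds one.

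It is also shown that, for each smooth domain, the best rate in Bell's density theorem is the rate of best rational approximation to the Cauchy transform of the domain.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we ask how many terms a quadrature identity must have if its domain is to be near a given domain and conformally equivalent to it. Building on Aharonov and Shapiro \cite{AS}, Gustafsson \cite{G} found quadrature domains in every nondegenerate finitely connected conformal class. Bell \cite[Theorems 1.6 and 1.7]{B2} proved that, when the given domain has $C^\infty$ boundary, the conformal map can be taken $C^\infty$ close to the identity. Bell, Gustafsson, and Sylvan \cite{BGS} later arranged for a quadrature identity for arc length to hold as well (see also \cite{B3}). These approximation theorems require a smooth boundary, and they do not bound the number of terms. We shall give matching upper and lower bounds, first with no smoothness at all, and then in Bell's setting.

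Call a domain in the plane \emph{admissible} if it is bounded and finitely connected and none of its boundary components is a point. An admissible domain $D$ is a \emph{quadrature domain} if
\begin{equation}\label{qi}
\int_D h\,dA=\sum_{j=1}^m\sum_{k=0}^{n_j-1}c_{jk}h^{(k)}(w_j)
\end{equation}
for all square integrable holomorphic $h$. Here the \emph{nodes} $w_j$ are distinct points of $D$, and $c_{j,n_j-1}\ne0$. The \emph{order} of $D$ is $N=\sum n_j$, and the nodes are \emph{simple} if every $n_j=1$.

We say that $D$ is \emph{$\eps$-close} to $\Om$ if the two domains coincide outside the closed $\eps$-neighborhood of the boundary $b\Om$, and every point of $b\Om$ is within $\eps$ of $bD$. The Hausdorff distance between the boundaries is then at most $\eps$. Let $M(\eps)$ be the least number of closed discs of radius $\eps$ that cover $b\Om$.

\begin{theorem}\label{direct}
Suppose that $\Om$ is an admissible domain. There is a constant $C$ such that, for every small $\eps>0$, some conformal map $g$ takes $\Om$ onto a quadrature domain which is $\eps$-close to $\Om$ and has order at most $CM(\eps)$. This quadrature domain has simple nodes and is bounded by disjoint nonsingular real analytic curves. On each compact subset of $\Om$, we have $g(z)=z+O(\eps)$.
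\end{theorem}

Thus order $O(\eps^{-2})$ always suffices, and order $O(\eps^{-1})$ suffices when $b\Om$ has finite length. The boundary may have slits, fail to be locally connected, or have positive area. By \cite[Theorem 1.2]{B2}, the approximating domains have algebraic Bergman and Szeg\H o kernels.

The nearest quantitative result known to us concerns simply connected domains. Andrievskii and Ruscheweyh \cite{AR} proved that, if $f$ is univalent in the unit disc $\mathbb D$, there is a univalent polynomial $p$ of degree at most $N$ with $f((1-c/N)\mathbb D)\subset p(\mathbb D)\subset f(\mathbb D)$, where $c$ is absolute and $N\ge2c$. The rate obtained in this way depends on the boundary behavior of the Riemann map. The rate in Theorem~\ref{direct} depends only on the size of the boundary.

The next theorem goes in the opposite direction. It assumes nothing about the conformal type or the connectivity of the quadrature domain.

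\begin{theorem}\label{inverse}
Suppose that $\Om$ is admissible and that $D$ is a quadrature domain of order $N$ whose boundary is within Hausdorff distance $\eps$ of $b\Om$. Then
\[
M(2\eps)\le 45L\,\bigl(M(L\eps)+N\bigr)\qquad\text{for every }L\ge1.
\]
\end{theorem}

The proof rests on a local bound for the length of $bD$. For simply connected domains, a global bound of order $\sqrt N$ is due to Baranov and Fedorovskiy \cite{BF}, and Belov, Borichev, and Fedorovskiy \cite{BBF} proved that it is sharp.

Let $\nu(\eps)$ be the least order of a quadrature domain that is $\eps$-close to $\Om$ and conformally equivalent to it. Let $\nu_0(\eps)$ be the least order when conformal equivalence is not required. The first two theorems combine as follows.

\begin{theorem}\label{equiv}
Suppose that $\Om$ is admissible and that $1<d\le2$. The conditions
\[
M(\eps)=O(\eps^{-d}),\qquad \nu(\eps)=O(\eps^{-d}),\qquad \nu_0(\eps)=O(\eps^{-d})
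\]
are equivalent, and they remain equivalent with $o$ in place of $O$. Furthermore, if $M(\eps)\asymp\eps^{-d}$, then $\nu(\eps)\asymp\nu_0(\eps)\asymp\eps^{-d}$.
\end{theorem}

Here $\asymp$ means that the ratio stays between positive constants. It follows that, for every admissible domain, the upper Minkowski dimension of $b\Om$ equals
\[
\max\Bigl(1,\ \limsup_{\eps\to0}\frac{\log\nu(\eps)}{\log(1/\eps)}\Bigr).
\]
For the von Koch snowflake, $\nu(\eps)\asymp\eps^{-\log4/\log3}$. The worst case $\nu(\eps)\asymp\eps^{-2}$ occurs exactly when $b\Om$ has positive area.

Smooth domains need far fewer nodes, and for them we can measure closeness by the conformal map, as Bell does. Write $\|\cdot\|_k$ for the norm of $C^k(b\Om)$. On holomorphic functions it is equivalent to the norm of $C^k(\Obar)$. Let $e_N^k$ be the infimum of $\|g-z\|_k$ over conformal maps $g$ of $\Om$ onto quadrature domains of order at most $N$. Let $\mathcal R_N$ be the set of rational functions of degree at most $N$ that vanish at infinity and have all their poles in $\Om$. Put
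\[
H(z)=\frac1\pi\int_\Om\frac{dA(w)}{z-w}\quad(z\notin\Om),
\qquad
\rho_N^k=\inf_{R\in\mathcal R_N}\|H-R\|_k .
\]

\begin{theorem}\label{smooth}
Suppose that $\Om$ is a bounded domain bounded by $n$ disjoint $C^\infty$ Jordan curves. For each integer $k\ge0$ there are positive constants $c$ and $C$ such that
\[
c\,\rho_N^k\le e_N^k\le C\rho^k_{N-n+1}
\]
for all large $N$. Furthermore, for large $N$ there are conformal maps $g_N$ of $\Om$ onto quadrature domains of order at most $N$ such that $\|g_N-z\|_k=O(N^{-p})$ for all $k$ and $p$.
\end{theorem}

This contains \cite[Theorem 1.6]{B2}. For the annulus $q<|z|<1$, it gives $e_N^0\asymp q^{N/2}$. Zavalani \cite{Z} uses rational approximation to build approximate quadrature rules. Theorem~\ref{smooth} shows that the error of such an approximation also measures the distance to a domain with an exact rule.

The order of growth of $\nu(\eps)$ for a nonsmooth boundary of dimension one, such as a polygon, is not determined here. In that case we claim only the upper bound of Theorem~\ref{direct}.

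Theorems \ref{direct}--\ref{equiv} are proved in \S3, using a construction carried out in \S4. Theorem~\ref{smooth} is proved in \S5.

\section{Preliminaries}

Suppose that $U$ is a smoothly bounded domain and that $g$ maps $U$ conformally onto a bounded domain $D$. Gustafsson \cite{G} proved that $D$ is a quadrature domain if and only if $g$ extends meromorphically to the double of $U$. Equivalently, $\bar g$ agrees on $bU$ with a function $S$ that is meromorphic in $U$ and continuous up to $bU$. The poles of $S$ are then the points $g^{-1}(w_j)$, with multiplicities $n_j$, so the order of $D$ is the degree of the extension.

Gustafsson also proved that $g$ and $S$ generate the meromorphic functions on the double. Hence no arc of $bD$ has $D$ on both sides, and $D$ is the interior of its closure. Lee and Makarov \cite[Theorem A2]{LM} proved that such a quadrature domain has connectivity at most $2N-4$ if its order $N$ is at least $3$, and it is simply connected if $N\le2$. We need only the bound $2N$.

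If $K\subset\Ch$ is a nondegenerate continuum with connected complement, the hyperbolic density of $\Ch\setminus K$, with curvature $-1$, satisfies
\begin{equation}\label{hyp}
\lambda_K(z)\ge\frac{c}{\dist(z,K)}\Bigl(1+\frac{\dist(z,K)}{\diam K}\Bigr)^{-1}.
\end{equation}
This follows from Koebe's theorem after a suitable point of $K$ is sent to infinity. The hyperbolic area enclosed by a Jordan curve in $\Ch\setminus K$ is at most its hyperbolic length.

Beurling's projection theorem \cite{A1} gives an absolute constant $\theta<1$ with the following property. If a subharmonic function on a disc is at most $1$ and vanishes on a continuum joining the center to the circumference, then it is at most $\theta$ on the concentric disc with $3/4$ of the radius.

If $\mu$ is supported in a fixed bounded set and $\|\mu\|_\infty$ is small, there is a quasiconformal homeomorphism $\Psi$ of $\C$ with Beltrami coefficient $\mu$ such that $|\Psi(z)-z|\le C\|\mu\|_\infty$ on $\C$ (see \cite[Chapter V]{A2}).

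Finally, we need H\"ormander's estimate on a compact Riemann surface $X$. Give $X$ a smooth conformal metric with Laplacian $\Delta$, curvature $\kappa$, and area element $d\sigma$. Suppose that $\psi$ is real and smooth except at finitely many points $p$, and that $\psi+k_p\log|t|^2$ is smooth near $p$, where $t$ is a coordinate centered at $p$ and $k_p$ is a positive integer. Suppose that $\Delta\psi+2\kappa\ge1$ away from these points. Then, for every smooth $(0,1)$-form $\omega$, there is a function $v$ such that $\dbar v=\omega$ away from the points $p$, $t^{k_p}v$ is smooth near each $p$, and
\begin{equation}\label{hor}
\int_X|v|^2e^{-\psi}\,d\sigma\le C\int_X|\omega|^2e^{-\psi}\,d\sigma
\end{equation}
with $C$ absolute. This is the usual theorem for positive line bundles \cite[Chapter VIII, \S6]{D}, applied to the tangent bundle twisted by the divisor $\sum k_pp$.

\section{Proofs of the theorems}

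The following lemma says that the boundary of a quadrature domain can be threaded through given rings, at a cost proportional to the sum of their capacities. The shapes of the rings play no role. It is proved in \S4.

\begin{lemma}\label{ring}
Suppose that $U$ is a bounded domain with boundary curves $\gamma_1,\dots,\gamma_n$. Suppose that $f_1,\dots,f_n$ map the cylinders
\[
\{\zeta=x+iy:\ x\in\mathbb R/\ell_j\mathbb Z,\ |y|<5\},\qquad \ell_j\ge10,
\]
conformally onto disjoint rings $A_j\subset\C$, with $\gamma_j=f_j(\{y=0\})$ and $U\cap A_j=f_j(\{y>0\})$. Let $W=U\cup\bigcup_jf_j(\{y>-4\})$, and assume that every component of $\C\setminus W$ has diameter at least $\eta\diam W$.

Then there is a conformal map $g$ of $U$ onto a quadrature domain of order at most $C(\eta)\sum\ell_j$ which coincides with $U$ outside the rings. This domain has simple nodes and is bounded by disjoint nonsingular real analytic curves, and $|g(z)-z|\le\dist(z,bW)$ on $\overline U$.
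\end{lemma}

\begin{proof}[Proof of Theorem \ref{direct}]
Constants in this proof depend only on $\Om$, and $\eps$ is small. Since $M(\eps/C)\le C'M(\eps)$, it is enough to find a domain that is $C\eps$-close. Note that $M(\eps)\ge c/\eps$.

Let $K_1,\dots,K_n$ be the components of $\Ch\setminus\Om$, and fix $a\in\Om$. Let $G_j$ be the Green's function of $\Ch\setminus K_j$ with pole at $a$, extended by zero. Fix $s>0$ so that the sets $\{G_j\le4s\}$ are disjoint. The set
\[
E=\{G_j\ge\eps\text{ for all }j\}
\]
is a compact connected subset of $\Om$. Its complement consists of the $n$ Jordan domains $\{G_j<\eps\}$.

\smallskip
\emph{A tiling.} For a closed square $Q$, let $l(Q)$ be its side, and let $5Q$ be the concentric square five times as large. Start with a grid of side $\eps$, and keep dividing into four any square $Q$ such that $5Q$ meets both $E$ and $\C\setminus\Om$. The process stops because $E$ is compact in $\Om$. Call the final squares \emph{cells}.

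The sides of touching cells differ by a factor of at most two. Indeed, if $Q'$ touches $Q$ and $l(Q')\ge4l(Q)$, then $5Q'$ contains five times the parent of $Q$, so $Q'$ would have been divided.

At most $C/\eps$ squares are divided. To see this, suppose that $5Q$ meets $E$ and $K_j$. Then it meets the curve $\{G_j=\eps\}$, whose diameter is bounded below. So $7Q$ contains a part of this curve of length at least $l(Q)$, on which $\dist(z,K_j)\le10\,l(Q)$. For fixed $z$, the sum of $1/l(Q)$ over all our squares with $z\in7Q$ and $10\,l(Q)\ge\dist(z,K_j)$ is at most $C/\dist(z,K_j)$. By \eqref{hyp}, the number of divided squares is therefore at most
\[
C\sum_j\int_{\{G_j=\eps\}}\frac{|dz|}{\dist(z,K_j)}
\le C\sum_j\int_{\{G_j=\eps\}}\lambda_{K_j}|dz|
=\frac{2\pi nC}{\sinh\eps}.
\]

Call a cell a \emph{boundary cell} if it meets $b\Om$. There are at most $CM(\eps)$ of them. If a cell $Q$ meets $K_j$, then $5Q$ misses $E$, and so
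\begin{equation}\label{five}
5Q\subset\{G_j<\eps\}.
\end{equation}
In particular, a cell that touches a boundary cell misses $E$.

\smallskip
\emph{The rings.} Let $P$ be the union of the boundary cells. By \eqref{five}, the complement of $\Om\setminus P$ has exactly $n$ components, one in each set $\{G_j<\eps\}$. Hence the component of $\Om\setminus P$ containing $E$ is $n$-connected. Every other component lies in one of the sets $\{G_j<\eps\}$ and is a complementary component of a single continuum, so it is simply connected.

By a \emph{piece} we mean a component of $\Om\setminus P$ or the interior of a boundary cell. By an \emph{edge} we mean an open segment on the side of a cell between consecutive vertices of the tiling. Call two pieces adjacent if they lie on opposite sides of an edge. The resulting graph is connected, because the closures of the pieces cover a connected neighborhood of $\Obar$ that meets every piece, and paths in this neighborhood can avoid the vertices.

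Choose a spanning tree of this graph. Let $\Om'$ be the union of all the pieces and of one edge for each adjacency in the tree. Attaching a simply connected piece across a single edge does not change the fundamental group, so $\Om'$ is an $n$-connected domain. It contains $E$ and the centers of the boundary cells, but no corner of a boundary cell. Its complement therefore has one component $K_j'$ in each set $\{G_j<\eps\}$. This component contains the corners of all boundary cells meeting $K_j$, so $\diam K'_j\ge c$.

Subdivide the tiling barycentrically. Let $V$ be affine on each triangle, equal to $1$ at the vertices of the subdivision that lie in $\Om'$, and equal to $0$ at the others. Then $\{V>0\}=\Om'$, and $\{V=1\}$ is connected because it is a deformation retract of $\Om'$. On a cell that touches no boundary cell, $V$ is the characteristic function of $\Om$. Each remaining cell contributes a bounded amount to the Dirichlet integral, since the triangles have finitely many shapes. Thus $V=1$ on $E$, and
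\begin{equation}\label{energy}
\int|\nabla V|^2\,dA\le CM(\eps).
\end{equation}
Since $V$ is $1$ at the center of each boundary cell and $0$ at its corners, we also see that
\begin{equation}\label{close}
\text{every domain $D$ with $\{V=1\}\subset D\subset\Om'$ is $3\eps$-close to $\Om$.}
\end{equation}

The set $\{0<V<1\}$ is homeomorphic to the product of an interval and the level set $\{V=1/2\}$, which is a union of disjoint polygons. Its components are therefore rings, each joining $\{V=1\}$ to one of the $K_j'$. Each ring separates the sphere, so there is exactly one ring $A_j$ for each $j$. Map a cylinder $\{|y|<5\}$ of circumference $\ell_j$ conformally onto $A_j$, with the end $y=5$ toward $\{V=1\}$. By the Dirichlet principle, $\ell_j\le10\int_{A_j}|\nabla V|^2dA$. If $\ell_j<10$, pass to a thinner concentric ring with $\ell_j=10$. By \eqref{energy},
\begin{equation}\label{ell}
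\sum\ell_j\le CM(\eps).
\end{equation}
Let $U$ be the domain bounded by the middle curves $\gamma_j$ of the rings. Then $\{V=1\}\subset U\subset\Om'$. We must now correct the conformal type of $U$ by a motion of size $O(\eps)$.

\smallskip
\emph{Comparison of Green's functions.} Let $G_j'$ be the Green's function of $\Ch\setminus K_j'$ with pole at $a$, extended by zero, and let $m$ be its maximum on $K_j$. The maximum principle gives $G_j'\le G_j+m$ everywhere. If $m>0$, it is attained at a point $z_0\in K_j\cap\Om'$, which lies in a boundary cell $Q$. Consider the disc of radius $2l(Q)$ centered at a corner of $Q$. By \eqref{five}, $G_j'$ is subharmonic and at most $m+\eps$ on this disc. It vanishes on $K_j'$, which joins the center to the circumference. Beurling's theorem gives $m\le\theta(m+\eps)$, so $m\le C\eps$.

Let $U_j$ be the component of $\Ch\setminus\gamma_j$ containing $U$. Since $\{G_j>\eps\}\subset U_j\subset\Ch\setminus K_j'$, the Green's function of $U_j$ lies between $G_j-\eps$ and $G_j+C\eps$. Let $\varphi_j$ and $\tilde\varphi_j$ be the Riemann maps of $\Ch\setminus K_j$ and $U_j$ onto the unit disc that vanish at $a$ and have positive derivative there. The function $\log(\tilde\varphi_j/\varphi_j)$ is holomorphic on $\{G_j>\eps\}$, is real at $a$, and has real part $O(\eps)$. It is therefore $O(\eps)$ on each fixed compact subset of $\Ch\setminus K_j$. Hence the conformal map $T_j=\varphi_j^{-1}\circ\tilde\varphi_j$ of $U_j$ onto $\Ch\setminus K_j$ differs from the identity by $O(\eps)$ in $C^1$ on compact subsets of $\Om$. Also, $G_j\circ T_j\le G_j+C\eps$.

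\smallskip
\emph{The conformal type.} Fix a smooth function $\chi$ equal to $1$ on $[0,s]$ and to $0$ on $[2s,\infty]$. Define
\[
T(z)=z+\sum_j\chi(G_j(z))\,(T_j(z)-z),\qquad z\in U,
\]
where a term is zero if its cutoff is. For small $\eps$, this is a proper local diffeomorphism of $U$ into $\Om$, and $a$ has only one preimage. So $T$ is a diffeomorphism onto $\Om$. Its Beltrami coefficient $\mu$ is $O(\eps)$ and is supported in $\bigcup\{s\le G_j\le2s\}\subset E$.

Extend $\mu$ by zero, and let $\Psi=z+O(\eps)$ be the corresponding quasiconformal map of $\C$. Then $\Psi\circ T^{-1}$ maps $\Om$ conformally onto $\Psi(U)$. Moreover, $\Psi$ is conformal on the rings, because they miss $E$.

Apply Lemma~\ref{ring} to $\Psi(U)$ and the rings $\Psi(A_j)$. The number $\eta$ can be taken independent of $\eps$ because $\diam K_j'\ge c$. We obtain a conformal map $g_0$ of $\Psi(U)$ onto a quadrature domain $D$, which has order at most $CM(\eps)$ by \eqref{ell}. Statement \eqref{close} applies to $\Psi^{-1}(D)$, so $D$ is $C\eps$-close to $\Om$.

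Finally, every boundary point of $\Psi(U)$ is within $C\eps$ of the complement of $\Psi(\Om')$. So $g_0-z=O(\eps)$ on the boundary, and hence throughout $\Psi(U)$. The map $g=g_0\circ\Psi\circ T^{-1}$ has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
We claim that every Lipschitz function $\chi\ge0$ satisfies
\begin{equation}\label{length}
\int_{bD}\chi\,ds\le\int_D|\nabla\chi|\,dA+3\Bigl(\pi N\int_D\chi^2\,dA\Bigr)^{1/2}.
\end{equation}
Write $D=g(U)$, where $U$ has real analytic boundary, and let $S$ be as in \S2. Both $g$ and $S$ are holomorphic near $bU$. Let $G$ be the sum of the Green's functions of $U$ with poles at the $N$ poles of $S$, counted with multiplicity. The flux of $G$ across a regular level set is $2\pi N$, so the coarea formula gives
\begin{equation}\label{coarea}
\int_Ue^{-2G}|\nabla G|^2\,dA=\pi N.
\end{equation}
The function $S'/g'$ has modulus one on $bU$ and has poles of orders $n_j+1\le2n_j$. By the maximum principle, $|S'|\le e^{2G}|g'|$.

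Let $u=|S-\bar g|$. Away from the poles, $u$ is the modulus of a harmonic function and is therefore subharmonic. It satisfies $|\nabla u|\le|S'|+|g'|\le2e^{2G}|g'|$. It vanishes on $bU$, and the Cauchy--Riemann equations show that its inner normal derivative there is $2|g'|$.

Let $\varphi\ge0$ be Lipschitz and vanish near the poles. Test the inequality $\Delta u\ge0$ against $\varphi\min(1,\dist(\cdot,bU)/t)$ and let $t\to0$. This yields
\[
2\int_{bU}\varphi|g'|\,ds\le-\int_U\nabla\varphi\cdot\nabla u\,dA\le2\int_U|\nabla\varphi|\,e^{2G}|g'|\,dA.
\]
Now take $\varphi=(\chi\circ g)\max(e^{-3G}-\delta,0)$ and let $\delta\to0$. We get
\[
\int_{bD}\chi\,ds\le\int_U(|\nabla\chi|\circ g)\,|g'|^2\,dA+3\int_U(\chi\circ g)\,|g'|\,e^{-G}|\nabla G|\,dA,
\]
and \eqref{length} follows from \eqref{coarea} and the Cauchy--Schwarz inequality.

Put $r=L\eps$. Let $\chi$ be $1$ within distance $r$ of $b\Om$, zero beyond distance $2r$, and linear in the distance in between. Then $\chi=1$ on $bD$, and the support of $\chi$ has area at most $9\pi r^2M(r)$. By \eqref{length}, the length of $bD$ is at most
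\[
9\pi r\Bigl(M(r)+\sqrt{NM(r)}\Bigr)\le43\,r\,(M(r)+N).
\]
Since $bD$ consists of at most $2N$ curves, it can be covered by at most $43L(M(r)+N)+2N$ discs of radius $\eps$. The concentric discs of radius $2\eps$ cover $b\Om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Theorem~\ref{direct} gives $\nu_0\le\nu\le CM$. For the converse, put $m(\eps)=\eps^dM(\eps)$, and fix $L>2$ with $45\cdot2^dL^{1-d}\le1/2$. Theorem~\ref{inverse} gives
\[
m(2\eps)\le\tfrac12m(L\eps)+C\eps^d\nu_0(\eps).
\]
The function $m$ is bounded on compact subintervals of $(0,\infty)$. If $\eps^d\nu_0(\eps)$ is bounded, iteration shows that $m$ is bounded near zero. If $\eps^d\nu_0(\eps)\to0$, then taking upper limits shows that $m(\eps)\to0$. Finally, if $M(\eps)\asymp\eps^{-d}$, then for every fixed $L\ge1$ and small $\eps$,
\[
\nu_0(\eps)\ge\frac{M(2\eps)}{45L}-M(L\eps)\ge\bigl(cL^{-1}-CL^{-d}\bigr)\eps^{-d},
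\]
with $c$ and $C$ independent of $L$. The coefficient is positive when $L$ is large.
\end{proof}

\section{How to thread a quadrature domain through rings}

We now prove Lemma~\ref{ring}. We shall extend the function $z$ smoothly to the double of $U$ and then make it meromorphic by means of \eqref{hor}. Weights made from logarithmic poles minus their local averages are familiar from interpolation theory \cite{BO}. Here the weight must also keep the correction small compared to the local width of the rings, which may vary enormously.

Put $\ell=\sum\ell_j$. Constants in this section are absolute, except that those multiplying $\ell$ may depend on $\eta$.

\smallskip
\emph{A metric on the double.} Let $r$ be a regularized distance to $bW$ (see \cite[Chapter VI]{St}). Thus $r$ is smooth on $W$, and
\[
c\dist(z,bW)\le r(z)\le\dist(z,bW),\qquad|\nabla r|\le C,\qquad|\nabla^2r|\le C/r.
\]
The Koebe theorems show that
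\begin{equation}\label{koebe}
r\circ f_j\asymp|f_j'|\quad\text{and}\quad|f_j''|+|f_j'''|\le C|f_j'|\qquad\text{for }|y|\le7/2.
\end{equation}
Let $K_j$ now denote the component of $\Ch\setminus W$ beyond $\gamma_j$. The hyperbolic length of $\gamma_j$ in $\Ch\setminus K_j$ is at most its length in $f_j(\{|y|<4\})$, which is $\pi\ell_j/8$. The same bound holds for the hyperbolic area of $U$ in $\Ch\setminus K_j$. By \eqref{hyp},
\begin{equation}\label{area}
\int_U\frac{dA}{r^2}\le C(\eta)\sum_j\int_U\lambda_{K_j}^2\,dA\le C\ell.
\end{equation}

Let $X$ be the double of $U$, and let $J$ be its antiholomorphic involution. Reflection extends the coordinate $\zeta$ from $U\cap A_j$ to a collar $\{|y|<5\}$ in $X$, on which $J\zeta=\bar\zeta$. Outside the collars, set $y=5$ on $U$ and $y=-5$ on $JU$.

Give $X$ the $J$-invariant conformal metric that is $|dz|/r$ for $y\ge7/2$ and $|d\zeta|$ for $|y|\le3$. In between, interpolate the logarithms of the densities by a fixed cutoff in $y$. By \eqref{koebe} and \eqref{area}, this metric is comparable to $|dz|/r$ on $U$, its curvature satisfies $|\kappa|\le C$, and its total area is at most $C\ell$. Gradients and Laplacians on $X$ refer to this metric.

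Fix a smooth function $Y$ with $Y(y)=y$ for $y\ge-1$, $Y(y)=-y$ for $y\le-2$, and $|Y|\le2$ in between. Define a smooth map $F:X\to W$ by
\[
F=\begin{cases}
z&\text{on }U,\\
f_j(x+iY(y))&\text{on the part $-2\le y\le0$ of the $j$th collar},\\
z\circ J&\text{where }y\le-2.
\end{cases}
\]
On $\{y>-1\}$, the map $F$ is holomorphic and one-to-one, and we use it to identify this set with a subdomain of $W$. By \eqref{koebe},
\begin{equation}\label{F}
|\nabla F|+|\Delta F|\le C\,r\circ F\qquad\text{on }X.
\end{equation}

\smallskip
\emph{The poles.} Fix a small absolute constant $c_0$. Choose a finite set $Z\subset\{y\ge1\}$ such that the discs $|z-a|<c_0r(a)$, $a\in Z$, have bounded overlap, while the concentric discs of half the radius cover $\{y\ge1\}$. Let $B_a$ be the reflection under $J$ of the disc about $a$. Let $t_a$ be the holomorphic coordinate $\overline{(z\circ J-a)}/(c_0r(a))$ on $B_a$.

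The metric on $B_a$ is comparable to $|dt_a|$. We take $c_0$ so small that each $B_a$ has diameter at most $1/10$. The discs $|t_a|<1/2$ cover $X^-=\{y\le-1\}$, which contains the support of $\dbar F$. By the area bound, $Z$ has at most $C\ell$ points.

Let $\tau\ge0$ solve $\Delta\tau=-1$ on $\{y>-3\}$ with zero boundary values. For $-3\le y\le0$, let $I(y)$ be the sum over the collars of $\int\tau(x+iy)\,dx$. Then $I$ is concave and $I(-3)=0$. By Green's theorem, $I'(-3)$ is the area of $\{y>-3\}$. Hence
\[
\int_{\{-3<y<0\}}\tau\,d\sigma\le C\ell.
\]
Put $\tau_a=\sup_{B_a}(\tau+|\nabla\tau|)$ if $B_a$ meets $\{y\ge-5/2\}$, and put $\tau_a=0$ otherwise. In the first case, $B_a$ lies in $\{-2.6\le y\le-0.9\}$. Harnack's inequality and the gradient estimate for the positive harmonic function $\tau+y^2/2$ then give $\tau_a\le C(1+\int_{B_a}\tau\,d\sigma)$. Therefore
\begin{equation}\label{count}
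\sum_{a\in Z}(1+\tau_a)\le C\ell.
\end{equation}

\smallskip
\emph{The weight.} Let $\chi$ be a fixed cutoff in $y$ that is $1$ for $y\ge-2$ and $0$ for $y\le-5/2$. Then $\chi\tau$ is smooth on $X$, and $|\chi\tau|+|\Delta(\chi\tau)|\le C(1+\tau_a)$ on $B_a$.

Fix a smooth radial probability density $\phi$ that is positive exactly on $|t|<3/4$, and set
\[
\beta=\phi*\log|t|^2-\log|t|^2.
\]
This function vanishes for $|t|\ge3/4$. Both $\beta$ and its Laplacian are nonnegative for $t\ne0$, and both are at least $c$ for $0<|t|\le1/2$. For a number $L\ge1$ to be chosen, define
\[
\psi=\sum_{a\in Z}k_a\,\beta(t_a)-L\chi\tau,\qquad k_a=\lceil C_0L(1+\tau_a)\rceil.
\]
If the absolute constant $C_0$ is large enough, then away from the points $Ja$,
\begin{equation}\label{psi}
\Delta\psi\ge L\ \text{ on }X,\qquad\psi\ge L\ \text{ on }X^-,\qquad\psi\le0\ \text{ on }\{y>-1/2\}.
\end{equation}
Indeed, on $|t_a|<1/2$ the term $k_a\beta(t_a)$ and its Laplacian dominate $L\chi\tau$ and its Laplacian. Off $X^-$, we have $\Delta(-L\chi\tau)=L$. Lastly, no $B_a$ meets $\{y>-1/2\}$.

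\smallskip
\emph{The correction.} For $a\in Z$ and $z\in W$, put
\[
\Lambda_a(z)=\frac{|z-a|^2+r(a)^2}{r(a)r(z)},\qquad h_a=\log\Lambda_a\circ F.
\]
Since $|z-a|+r(a)\asymp|z-a|+r(z)$, the first and second Euclidean derivatives of $\log\Lambda_a$ are $O(1/r)$ and $O(1/r^2)$. By \eqref{F}, it follows that $|\nabla h_a|+|\Delta h_a|\le C$ on $X$. On $B_a$ we have $|F-a|\le Cr(a)$ and $r\circ F\asymp r(a)$ by \eqref{koebe}, so $|h_a|\le C$ there.

Use a partition of unity to write $\dbar F=\sum_a\omega_a$, where $\omega_a$ is supported in $B_a\cap X^-$ and $|\omega_a|\le Cr(a)$. When $L$ exceeds an absolute constant, \eqref{psi} allows us to apply \eqref{hor} with the weight $\psi-4h_a$. We obtain solutions of $\dbar v_a=\omega_a$ such that
\[
\int_{\{y>-1/2\}}|v_a|^2e^{4h_a}\,d\sigma\le Ce^{-L}r(a)^2.
\]
The function $v_a$ is holomorphic on $\{y>-1/2\}$. The mean value inequality therefore gives, for $z$ in $\{y>-1/4\}$,
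\[
|v_a(z)|\le Ce^{-L/2}\frac{r(a)}{\Lambda_a(z)^2}\le Ce^{-L/2}\frac{r(z)^2\,r(a)^2}{(|z-a|+r(z))^3}.
\]

The function $g=F-\sum_av_a$ is meromorphic on $X$. By \eqref{count}, its degree is at most $\sum k_a\le CL\ell$. Because the discs about the points of $Z$ have bounded overlap,
\begin{equation}\label{small}
|g(z)-z|\le Ce^{-L/2}r(z)^2\int_\C\frac{dA(w)}{(|z-w|+r(z))^3}\le Ce^{-L/2}r(z)
\end{equation}
on $\{y>-1/4\}$.

For $z\in\overline U$, the set $\{y>-1/4\}$ contains a disc of radius $2c_1r(z)$ about $z$, with $c_1$ small and absolute. Now fix $L$ to be a large absolute constant. By \eqref{small} and Cauchy's estimate, $|g'-1|<1/2$ on the concentric disc of radius $c_1r(z)$, so $g$ is one-to-one there. If $g(z)=g(w)$ with $z,w\in\overline U$ and $r(w)\le r(z)$, then \eqref{small} puts $w$ in that disc, and so $w=z$. Thus $g$ is one-to-one on $\overline U$, with nonvanishing derivative. By Gustafsson's theorem, $g(U)$ is a quadrature domain of order at most $C\ell$.

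For $z\in\gamma_j$, the segment from $z$ to $g(z)$ lies in $A_j$, by \eqref{koebe} and \eqref{small}. The argument principle shows that $g(U)$ and $U$ coincide outside the rings. To make the nodes simple, replace $g$ by $g/(1-g/b)$, where $b$ is a very large regular value of $g$. This preserves the degree and the other conclusions, and Lemma~\ref{ring} is proved.

\section{Smoothly bounded domains}

Suppose now that $\Om$ is as in Theorem~\ref{smooth}. Write $d(z)=\dist(z,b\Om)$, and let $A^\infty$ be the space of holomorphic functions on $\Om$ that are smooth up to the boundary. The facts about the Cauchy transform and harmonic measure used below can be found in \cite{B1}.

Let $\mathcal Cu$ denote the interior boundary values of the Cauchy integral of $u\in C^\infty(b\Om)$, and let $\mathcal P=I-\mathcal C$. The operator $\mathcal P$ is bounded from $C^{k+1}$ to $C^k$. It annihilates $A^\infty$, and it fixes the functions that extend holomorphically to $\Ch\setminus\Obar$ and vanish at infinity. In particular, it takes a meromorphic function on $\Om$ that is smooth up to the boundary to the sum of its principal parts. Stokes' theorem gives $H=\mathcal P\bar z$.

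Let $\mathcal Ku(z)=\frac1\pi\int_{b\Om}u(\zeta)\,d_\zeta\arg(\zeta-z)$. This operator has a smooth kernel on $b\Om\times b\Om$. The Plemelj formula gives $\mathcal Cu+\overline{\mathcal C\bar u}=u+\mathcal Ku$, and hence
\begin{equation}\label{plem}
\mathcal P\bar\alpha=\bar\alpha-\mathcal K\bar\alpha\qquad(\alpha\in A^\infty).
\end{equation}

The next lemma is a multiply connected version of the fact that the Faber transform preserves rational functions and their degrees. See Ellacott \cite{E} for that fact, and Graven and Makarov \cite{GM} for its use with quadrature domains.

\begin{lemma}\label{faber}
For each $R\in\mathcal R_N$, there is a $g\in A^\infty$ that extends meromorphically to the double with degree at most $N+n-1$ and satisfies $\|g-z\|_k\le C_k\|H-R\|_k$ for every $k\ge0$.
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_{n-1}$ be the harmonic measures of the inner boundary curves. The holomorphic functions $F_j'=2\,\partial\omega_j/\partial z$ are linearly independent, so we may fix $b_1,\dots,b_{n-1}\in\Om$ with $\det F_j'(b_l)\ne0$. The flux through the $j$th curve of the harmonic extension of a function $u$ is a constant multiple of $\int_{b\Om}uF_j'\,dz$.

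Take $u=H-R$. By the residue theorem, there is a function $p=\sum c_l/(z-b_l)$, with $|c_l|\le C\|u\|_0$, such that all the fluxes for $u-p$ vanish. Hence $u-p=\bar\alpha+\beta$ with $\alpha,\beta\in A^\infty$. Normalize $\alpha$ to vanish at a fixed point. Harmonic conjugation is bounded on $L^2(b\Om)$, so $\|\alpha\|_{L^2(b\Om)}\le C\|u\|_0$. Applying $\mathcal P$ and \eqref{plem} gives $\bar\alpha=u-p+\mathcal K\bar\alpha$, and therefore $\|\alpha\|_k\le C_k\|u\|_k$.

Put $g=z-\alpha$. On the boundary, $\bar g=\mathcal C\bar z+R+p+\beta$, and the right side has at most $N+n-1$ poles in $\Om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Suppose that $g(\Om)$ is a quadrature domain of order at most $N$, and let $S$ be as in \S2. Then $\mathcal PS\in\mathcal R_N$ and $H-\mathcal PS=\mathcal P(\overline{z-g})$. So \eqref{plem} gives $\rho^k_N\le Ce^k_N$.

Next, let $f$ be an Ahlfors map of $\Om$. It has $n$ zeros, has modulus one on $b\Om$, and satisfies $|f|\le e^{-cd}$. Let $\sigma$ be a smooth extension of $\bar z|_{b\Om}$ such that $\sigma_{\bar z}$ vanishes to infinite order on $b\Om$. Then
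\[
\mathcal P(\bar zf^m)(z)=\frac1\pi\int_\Om\frac{f(w)^m\sigma_{\bar w}(w)}{z-w}\,dA(w),
\]
which is $O(m^{-p})$ in $C^k$ for all $k$ and $p$. The function $S=\mathcal C(\bar zf^m)/f^m$ has at most $nm$ poles, and $\bar z-S=\bar f^m\mathcal P(\bar zf^m)$ on $b\Om$. Hence $\|H-\mathcal PS\|_k=O(m^{-p})$ for all $k$ and $p$. In particular, $\rho_N^k$ decays faster than every power of $N$.

A function in $A^\infty$ that is sufficiently $C^1$ close to $z$ is one-to-one. So Lemma~\ref{faber} yields the maps $g_N$, and it also yields the upper bound for $e_N^k$ when $k\ge1$.

The case $k=0$ needs more work, since a good uniform approximation need not lead to a univalent map. Suppose that $R\in\mathcal R_N$ and that $0<\delta=\|H-R\|_0\le N^{-3}$. Let $L\ge1$ be fixed, and put $t=L\delta$. For $N$ large, depending on $L$, we shall find $\widetilde R\in\mathcal R_N$ such that
\begin{equation}\label{goal}
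\|H-\widetilde R\|_0\le Ct,\qquad\|H-\widetilde R\|_1\le C(L^{-1}+tN^2),
\end{equation}
with $C$ depending only on $\Om$. If $L$ and then $N$ are large, Lemma~\ref{faber} turns $\widetilde R$ into a univalent map, and $e^0_{N+n-1}\le CL\delta$ follows. (If $\delta=0$, the lemma applies to $R$ itself.) So \eqref{goal} will finish the proof.

We move the poles away from the boundary. Fix a function $v$, holomorphic near $\C\setminus\Om$ and $O(|z|)$ at infinity, which as a vector field points strictly out of $\Om$ along $b\Om$. To obtain one, transplant a radial field to each complementary component by a Riemann map and apply Mergelyan's theorem. For small $t$, the map $\varphi=z+tv$ sends $\C\setminus\Om$ to points at distance at least $ct$ from $\Om$. Write $H-R\circ\varphi=(H-H\circ\varphi)+(H-R)\circ\varphi$. Since $H$ is smooth on $\C\setminus\Om$ and $|H-R|\le\delta$ there, Cauchy's estimate gives
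\begin{equation}\label{push}
\|H-R\circ\varphi\|_0\le Ct,\qquad\|H-R\circ\varphi\|_1\le C(t+L^{-1}).
\end{equation}
It remains to glue $R\circ\varphi$ to $R$ inside $\Om$ without adding poles.

Let $w_j$ be the poles of $R$, repeated according to multiplicity. Put $m=1+\sum d(w_j)\le CN$, and let $G$ be the sum of the Green's functions $G_\Om(\cdot,w_j)$. The standard estimate $G_\Om(z,w)\ge c\,d(z)d(w)$ gives $e^{-G}\le Ce^{-cmd}$. Adding to $-G$ a combination of the $\omega_j$ with bounded coefficients, we can make all conjugate periods multiples of $2\pi$. Exponentiating gives a function $B_0\in A^\infty$ with zeros $w_j$, such that $|B_0|\asymp e^{-G}$ and $|B_0|$ is constant on each boundary curve.

Fix $d_0$ so that $v$ is holomorphic, and $d$ is smooth, on the part of $\Obar$ where $d\le3d_0$. For $d(z)\ge d_0/2$, write $B_0R$ as a Cauchy integral over $b\Om$, and replace $R$ by $H$ at a cost of $O(\delta)$. Extend $H|_{b\Om}$ to a function supported in $\{d<d_0/4\}$ whose $\bar z$ derivative is $O(d)$. Stokes' theorem gives
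\[
|B_0(z)R(z)|\le C\delta+C\int_\Om d\,e^{-cmd}\,dA\le Cm^{-2}.
\]

At most $Cm$ poles have $d(w_j)\ge d_0/2$. So there is a level set $\Gamma=\{d=d_1\}$ in $\Om$, with $d_0<d_1<2d_0$, at distance at least $c/m$ from all the poles. Within half that distance of $\Gamma$, we have $|\nabla G|\le Cm^2$. Thus $G$ varies by $O(1)$ on discs of radius $c'/m^2$ centered on $\Gamma$, and Cauchy's estimate gives $|R'|\le Ce^G$ on the discs of half that radius. Since $tN^2$ is small,
\begin{equation}\label{jump}
|R\circ\varphi-R|\le Cte^G\qquad\text{on }\Gamma.
\end{equation}

Define $S_0$ on $\Om\setminus\Gamma$ to be $R$ where $d>d_1$ and $R\circ\varphi$ where $d<d_1$. Its poles $w_j'$ correspond to those of $R$, with $|w_j'-w_j|\le Ct$. Construct $B$ in the same way as $B_0$, but with zeros at those $w_j'$ for which $d(w_j')\ge1/N$. On $\Gamma$, moving a pole changes its Green's function by at most $Ctm$, and each omitted pole contributes at most $C/N$. So $|B|\asymp e^{-G}$ on $\Gamma$. On $b\Om$ we have $|\nabla G_\Om(\cdot,w)|\le C/d(w)$, so $\|B\|_1\le CN^2$.

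Orient $\Gamma$ as the boundary of $\{z\in\Om:d(z)>d_1\}$, and put
\[
A(z)=\frac1{2\pi i}\int_\Gamma\frac{B(\zeta)\,\bigl(R(\varphi(\zeta))-R(\zeta)\bigr)}{\zeta-z}\,d\zeta.
\]
By \eqref{jump}, $\|A\|_2\le Ct$. By the jump formula, $S=S_0+A/B$ continues across $\Gamma$ to a meromorphic function on $\Om$ with at most $N$ poles. Let $\widetilde R=\mathcal PS\in\mathcal R_N$. On $b\Om$ we have $A/B=a\overline B$, where $a=A/|B|^2$ satisfies $\|a\|_2\le Ct$. Hence, by \eqref{plem},
\[
H-\widetilde R=(H-R\circ\varphi)-a\,(\overline B-\mathcal K\overline B)-[\mathcal P,a]\overline B.
\]
The commutator $[\mathcal P,a]$ is an integral operator whose kernel is a constant times $(a(\zeta)-a(z))/(\zeta-z)$, and this is $O(t)$ in $C^1$. Together with \eqref{push}, this proves \eqref{goal}.
\end{proof}

We end with the annulus $q<|z|<1$. Put $b=1-q^2$. Then $H=b/z$ for $|z|\ge1$ and $H=0$ for $|z|\le q$. The function $bz^{N-1}/(z^N+q^{N/2})$ shows that $\rho_N^0\le Cq^{N/2}$. Conversely, suppose that $R\in\mathcal R_N$ has small error $\delta$. The rational function $zR/(zR-b)$ has degree at most $N$. Its modulus is at most $C\delta$ on $|z|=q$ and at least $c/\delta$ on $|z|=1$, so Jensen's formula gives $\delta^2\ge cq^N$. By Theorem~\ref{smooth}, $e_N^0\asymp q^{N/2}$.

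\end{document}
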